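# Certified Fast Ion Gates Outside the Lamb-Dicke Regime and Their Speed Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct fast trapped-ion entangling gates in closed form and prove error bounds for them under the full laser-ion Hamiltonian. The bounds hold at finite laser amplitude, at any temperature and for every initial optical phase. On the two-ion benchmark of Yang *et al.*, we obtain a 1 μs gate with infidelity below $10^{-5}$, compared with $2.1\times10^{-3}$ from robust optimal control. We also obtain a 1.58 μs gate that is more accurate than their 3 μs gate at essentially the same amplitude. Finally, we determine how fast a two-ion gate can be. For large laser amplitude $\Omega$, the shortest gate time over all drives scales as $\Omega^{-2/5}$, and for small target error our pulses come within a factor 1.39 of it.

## I. Introduction

The clock rate of a trapped-ion processor is limited by its entangling gates, which usually last many trap periods. Standard schemes [1] linearize the light field in the ion positions. A gate lasting about one period needs large displacements, and this Lamb-Dicke approximation then fails. Its failure dominated the error of the fastest gates in Ref. [2].

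One response is to keep the nonlinearity and design around it [3–7]. Yang *et al.* [5] applied robust optimal control to the full Hamiltonian of two ions in a 1 MHz trap. They found a phase-robust 1 μs gate with infidelity $2.1\times10^{-3}$ for ground-state ions, and a 3 μs gate with infidelity $9\times10^{-4}$ at thermal occupation $\bar n=0.1$. Stefanescu and Mintert [6] recently found noise-resilient gates with infidelities of order $10^{-4}$ at three trap periods, and observed a sharp loss of fidelity below one period. Such searches work in a truncated Fock space and do not reveal how far they are from the optimum.

A second response uses spin-dependent kicks [8–11]. These reach sub-period times without the Lamb-Dicke approximation, but the designs treat each kick as instantaneous. Finite-duration kicks have been studied [12,13], yet we know of no rigorous error bound for a whole gate whose pulses fill much of the gate time. Likewise, forces scaling as $T^{-5/2}$ with the gate time $T$ are familiar from particular linear designs [8,14], which leaves open whether a nonlinear drive can do better.

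In this work we settle both points. We bound the error of a train of finite travelling-wave pulses in a chain of any length (Theorem 1). We prove a two-ion speed limit for arbitrary drives and nearly attain it (Theorem 2). We then give explicit gates that improve on Ref. [5].

Several ingredients are borrowed: kicked gates [8,9], the map from a travelling wave to the Rabi model [15], the short CORPSE composite pulse [16], randomization of coherent errors [17], and closing modes with delayed copies of a pulse [18]. All numbers quoted for our gates are evaluations of analytic formulas. No simulation is used.

## II. Problem Description

We take a harmonic chain of $N$ identical ions and illuminate two of them, labelled $k=1,2$. With $\hbar=1$, in the rotating frame of the qubits,

$$H_S=\sum_j\nu_ja_j^\dagger a_j,\qquad X_k=\sum_j\eta_{kj}(a_j+a_j^\dagger).$$

Here $X_k$ is the position of ion $k$ times the wave number. Orthogonality of the modes gives $\sum_j\eta_{kj}\eta_{lj}\nu_j=\omega_r\delta_{kl}$, where $\omega_r$ is the recoil frequency. We write $\bar\nu=\max_j\nu_j$.

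Two fields with opposite wave vectors give the control Hamiltonian

$$H_C=\sum_{k}\sigma_+^k\left[b_k(t)e^{i(X_k+\varphi_k)}+r_k(t)e^{-i(X_k+\varphi_k)}\right]+\text{h.c.},\qquad |b_k|+|r_k|\le\Omega, \tag{1}$$

where the $\varphi_k$ are unknown constant phases. The multichromatic drive of Ref. [5], with component amplitudes $\Omega_l$, has this form with $|b_k|+|r_k|\le\sum_l|\Omega_l|$.

The modes start in a thermal state with occupations $\bar n_j$. We want to apply $\bar U=\exp(i\pi\sigma_z^1\sigma_z^2/4)$ and restore the motion. This gate equals the $XX$ target of Ref. [5] up to a fixed single-qubit change of basis.

## III. Certified Control

### A. System and Control

We switch on one field at a time. A pulse of length $\tau$, direction $s=\pm1$ and sign $\xi=\pm1$ is

$$H_C=\xi u(t)\sum_k\left[\sigma_+^ke^{is(X_k+\varphi_k)}+\text{h.c.}\right],\qquad |u|\le\Omega, \tag{2}$$

with $u$ real. In the notation of Ref. [5], this is a pair of resonant components, each of amplitude $|u|$. Put

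$$\alpha(t)=2\int_0^tu,\qquad c=\cos\alpha,\qquad w=\sin\alpha,\qquad q=-\dot c/2 .$$

We use two shapes, both with $\alpha(\tau)=\pm\pi$ and Rabi frequency $R=2\Omega$:

- The *plain pulse* has $u=\Omega$ and $\tau=\pi/R$.
- The *compensated pulse* [16] has $u=\Omega,-\Omega,\Omega$ for durations $\pi/3R,\ 5\pi/3R,\ \pi/3R$.

In both cases $q$ is symmetric about $\tau/2$ and $\int q=1$.

Define the Doppler operator $D_k=i[H_S,X_k]$ and its derivatives $\dot D_k=i[H_S,D_k]$ and $\ddot D_k=i[H_S,\dot D_k]$. We also denote these three by $D_k^{(r)}$, $r=0,1,2$. Direct calculation gives

$$[X_k,D_l]=2i\omega_r\delta_{kl},\qquad [D_k,D_l]=0,\qquad [D_k,\dot D_l]=2iC_{kl},$$

where $C_{kl}=\sum_j\eta_{kj}\eta_{lj}\nu_j^3$. Write $C=C_{12}$ and

$$\Lambda=\sum_k\sigma_z^k(X_k+\varphi_k),\qquad Z=\frac s2\sum_k\sigma_z^kD_k,\qquad Y=\frac s2\sum_k\sigma_y^kD_k .$$

For real $\lambda$, the commutator series terminates:

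$$e^{-is\lambda\Lambda/2}H_Se^{is\lambda\Lambda/2}=H_S+\lambda Z+\lambda^2\omega_r/2. \tag{3}$$

From now on we drop global phases that do not depend on $\xi$.

With $W=e^{is\Lambda/2}$, we have $W^\dagger(H_S+H_C)W=H_S+Z+\xi u\sum_k\sigma_x^k$. Now pass to the interaction picture of the last term. Since $W\sigma_x^1\sigma_x^2=\sigma_x^1\sigma_x^2W^\dagger$, the pulse propagator is exactly $\sigma_x^1\sigma_x^2W^\dagger\tilde UW^\dagger$, where $\tilde U$ is generated by

$$\tilde H=H_0+\xi wY,\qquad H_0=H_S+cZ. \tag{4}$$

The *reference pulse* is obtained by replacing $\tilde U$ with the propagator $U_0$ of $H_0$. If $\Psi_0(t)$ evolves under $H_0$, then by Eq. (3) the state $e^{isc\Lambda/2}\Psi_0$ evolves under $H_S+sq\Lambda$. Because $c$ runs from $1$ to $-1$, the propagator of this last Hamiltonian is $W^\dagger U_0W^\dagger$.

Take an even number $K$ of non-overlapping pulses starting at times $t_a$, and set $z_a=(-1)^{a-1}s_a$. The spin flips cancel in pairs, so the reference sequence is the evolution $U_{\rm lin}$ generated by

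$$H_S+f(t)\Lambda,\qquad f(t)=\sum_az_a\,q(t-t_a). \tag{5}$$

This force is linear in position, although we have not expanded in $\eta_{kj}$.

The standard solution of Eq. (5) [8] displaces mode $j$ by $-i\hat f(\nu_j)\sum_k\eta_{kj}\sigma_z^k$, where $\hat f(\nu)=\int fe^{i\nu t}dt$. It also applies $e^{i\theta\sigma_z^1\sigma_z^2}$, with

$$\theta=2\sum_j\eta_{1j}\eta_{2j}\iint_{t>t'}f(t)f(t')\sin\nu_j(t-t'). \tag{6}$$

The phases $\varphi_k$ enter only multiplied by $\sum_az_a$. Therefore $U_{\rm lin}=\bar U\otimes e^{-iH_ST}$ whenever

$$\sum_az_a=0,\qquad \hat f(\nu_j)=0\ \text{ for all } j,\qquad \theta=\pi/4. \tag{7}$$

### B. Average Gate Fidelity

Let $\Psi$ be the product of a maximally entangled state of the qubits with two ancillas and a purification of the thermal motion. Let $\Phi=(\bar U\otimes e^{-iH_ST})\Psi$. For the true propagator $U$, define

$$\varepsilon=1-\mathbb E\,|\langle\Phi|U\Psi\rangle|^2,$$

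where $\mathbb E$ averages over any randomness in the control. Tracing out the motion cannot lower a fidelity, so the entanglement fidelity is at least $1-\varepsilon$. The average gate fidelity $F$ used in Ref. [5] therefore satisfies [19]

$$1-F\le\tfrac45\,\varepsilon. \tag{8}$$

To estimate $\varepsilon$ we need moments of the Doppler operators. Let $\Psi_0(t)$ be the state that the reference sequence produces from $\Psi$ during a pulse, in the frame of Eq. (4). In each of the four orthogonal $\sigma_z$ configurations, its motional state is a displaced thermal state.

Choose $\mu_0$ so that $|\langle D_k^{(r)}\rangle|\le\bar\nu^r\mu_0$ in all these states. Put

$$\mu=\mu_0+2\omega_r\bar\nu\tau,\qquad v^2=\max_k\sum_j\eta_{kj}^2\nu_j^2(2\bar n_j+1),\qquad m_p^2=\left\langle(\mu+v\zeta)^{2p}\right\rangle,$$

where $\zeta$ is a standard normal variable. Then

$$\big\|D_{k_1}^{(r_1)}\cdots D_{k_p}^{(r_p)}\Psi_0\big\|\le\bar\nu^{\,r_1+\dots+r_p}\,m_p. \tag{9}$$

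To see this, expand the squared norm by Wick's theorem. Each mean is at most $\bar\nu^r\mu$ in modulus, and each contraction is at most $\bar\nu^{r+r'}v^2$ by the Cauchy-Schwarz inequality.

Equation (9) remains true if some factors act after one spin $l$ has been flipped and the state has evolved under $U_0$ to a later time in the same pulse. Pulled back through $U_0$, those factors are still linear in the ladder operators and have the same variances. The flip changes $H_0$ by $\pm cD_l$. This shifts their means by at most

$$2\tau\sum_j|\eta_{kj}\eta_{lj}|\nu_j^{r+2}\le2\omega_r\tau\bar\nu^{r+1},$$

which is included in $\mu$.

### C. Error of a Single Pulse

We now show that each pulse satisfies

$$\tilde U\Psi_0(0)=\Psi_0(\tau)+\xi(o_1+o_2)+e,\qquad \|o_k\|\le\delta_1,\quad\|e\|\le\delta_2. \tag{10}$$

The vector $o_k$ is independent of $\xi$ and has only spin $k$ flipped relative to the reference. The ancillas record the reference configuration, so $o_1\perp o_2$.

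Let $U'$ be generated by $H_0+P$, where $P=\xi P_1+P_2$ and $P_1$ is independent of $\xi$. Two applications of Duhamel's formula give the exact identity

$$\begin{aligned}U'\Psi_0(0)-\Psi_0(\tau)={}&-i\xi\int U_0(\tau,t)P_1\Psi_0\,dt-i\int U'(\tau,t)P_2\Psi_0\,dt\\&-\xi\iint_{t>t'}U'(\tau,t)P(t)U_0(t,t')P_1(t')\Psi_0(t').\end{aligned} \tag{11}$$

The first term defines $\xi(o_1+o_2)$, and the other two define $e$.

*Plain pulse.* Take $P_1=wY$ and $P_2=0$. Since $\int|w|=1/\Omega$, Eq. (9) gives

$$\delta_1=\frac{m_1}{2\Omega},\qquad\delta_2=\frac{m_2}{2\Omega^2}. \tag{12}$$

*Compensated pulse.* Let $S(t)=\int_0^tw$ and $S_2(t)=\int_0^tS$. On the three segments, $RS$ equals $1-\cos\alpha$, $\cos\alpha$ and $-1-\cos\alpha$. Thus $S$ is nonnegative on the first half and antisymmetric about $\tau/2$, and both $S$ and $S_2$ vanish at the two ends. Elementary integration gives

$$J_1=\int|S|=\frac{2+2\pi/3}{R^2},\qquad J_2=\int|Sc|=\frac{\sqrt3+\pi/2}{R^2},$$

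$$J_3=\int S^2=\frac{11\pi/6-3\sqrt3/2}{R^3},\qquad J_4=\int|S_2|=\frac{2\pi^2}{3R^3}.$$

We set $s=1$, since $s=-1$ only reverses the sign of every $D_k$. The frame change $e^{i\xi SY}$ is the identity at both ends of the pulse. It cancels $\xi wY$ and turns $\tilde H$ into $e^{i\xi SY}H_0e^{-i\xi SY}=H_0+P$. Up to a scalar, we have exactly

$$P=-\frac{\xi S}2\sum_k\sigma_y^k\dot D_k+\frac{CS^2}2\sigma_y^1\sigma_y^2+\frac c2\sum_kD_k\left[\sigma_z^k(\cos SD_k-1)-\xi\sigma_x^k\sin SD_k\right].$$

The first two terms come from $H_S$, whose commutator series terminates. The last is the rotation of $Z$. Choose

$$P_1=-\frac S2\sum_k\left(\sigma_y^k\dot D_k+c\,\sigma_x^kD_k^2\right).$$

The inequalities $|e^{ix}-1|\le|x|$ and $|e^{ix}-1-ix|\le x^2/2$ give, for any vector $\chi$,

$$\|P\chi\|\le\frac{|S|}2\sum_k\left(\|\dot D_k\chi\|+\|D_k^2\chi\|\right)+\frac{|C|S^2}2\|\chi\|,$$

$$\|P_2\chi\|\le\frac{S^2}4\sum_k\|D_k^3\chi\|+\frac{|C|S^2}2\|\chi\|.$$

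In the first term of Eq. (11), we integrate the $\dot D_k$ part by parts, using $S=\dot S_2$. There are no boundary terms, and the derivative produces

$$i[H_0,\sigma_y^k\dot D_k]=\sigma_y^k\ddot D_k+\frac c2\sigma_x^k\{D_k,\dot D_k\}-cC\sigma_z^l\sigma_y^k\qquad(l\ne k).$$

Applying Eq. (9) to every term now proves Eq. (10) with

$$\begin{aligned}\delta_1&=\tfrac12J_2m_2+\tfrac12J_4\left(\bar\nu^2m_1+\bar\nu m_2+|C|\right),\\ \delta_2&=\tfrac12J_3\left(m_3+|C|\right)+\tfrac12J_1^2\left(\bar\nu^2m_2+2\bar\nu m_3+m_4\right)+\tfrac12J_1J_3|C|\left(\bar\nu m_1+m_2\right).\end{aligned} \tag{13}$$

### D. Error Accumulation and Initial Phase Robustness

The signs $\xi_a$ do not affect $U_{\rm lin}$, so we may draw them independently and uniformly for each run. Telescoping over the pulses gives

$$U\Psi-U_{\rm lin}\Psi=\sum_aU_{>a}\left(\xi_ao^{(a)}+e^{(a)}\right).$$

Here $U_{>a}$ is the true evolution after pulse $a$. The vectors $o^{(a)}$ are independent of all signs, with $\|o^{(a)}\|\le\sqrt2\,\delta_1$, and $\|e^{(a)}\|\le\delta_2$.

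For $a<b$, neither $U_{>a}$ nor $U_{>b}$ depends on $\xi_a$. The cross terms between the vectors $\xi_aU_{>a}o^{(a)}$ therefore average to zero. Minkowski's inequality then yields our first result.

**Theorem 1.** *For any chain, any temperature and all phases $\varphi_1,\varphi_2$, up to a global phase,*

$$\left(\mathbb E\|U\Psi-U_{\rm lin}\Psi\|^2\right)^{1/2}\le\sqrt{2K}\,\delta_1+K\delta_2,$$

*with $\delta_{1,2}$ given by Eq. (12) or (13). If the conditions (7) hold, then*

$$1-F\le\tfrac45\left(\sqrt{2K}\,\delta_1+K\delta_2\right)^2. \tag{14}$$

*For any fixed sign pattern, the same bounds hold with $\sqrt{2K}$ replaced by $\sqrt2\,K$.*

The last statement is the triangle inequality. The bound is uniform in the optical phases, so no phase sampling is needed. Averaging over those phases also shows that some fixed sign pattern satisfies Eq. (14) for the phase-averaged fidelity of Ref. [5]. Evaluating the bound requires only sums over modes and pulses, with no cost exponential in $N$.

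### E. Speed Limit

Now let $N=2$. Then $\nu_1=\nu$, $\nu_2=\sqrt3\nu$, $\eta_{k1}=\eta$, $\eta_{12}=-\eta_{22}=3^{-1/4}\eta$ and $\omega_r=2\eta^2\nu$. Equation (6) becomes

$$\theta=2\eta^2\iint_{t>t'}f(t)f(t')\,g\big(\nu(t-t')\big),\qquad g(y)=\sin y-\frac{\sin\sqrt3y}{\sqrt3}. \tag{15}$$

Let $T_{\min}$ be the infimum of the times in which some control (1) achieves error at most $\varepsilon$. Define $T_*=(\omega_r\nu^2\Omega^2)^{-1/5}$.

*Lower bound.* We allow the phases to be known. It suffices to treat deterministic controls, because some realization of a random control is at least as good as the mean. Up to a constant,

$$H_S=\sum_k\frac{D_k^2+2\nu^2X_k^2}{4\omega_r}-\gamma X_1X_2,\qquad\gamma=\frac{\nu^2}{2\omega_r}.$$

Let $U_{\rm loc}=U_1\otimes U_2$ be the driven evolution without the term $\gamma X_1X_2$. We measure distances by the angle $\arccos|\langle\cdot|\cdot\rangle|$, which is a metric on states.

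First, $U_{\rm loc}\Psi$ is at an angle of at least $\pi/4$ from $\Phi$. Define the motional operators $A_k=\frac12\mathrm{Tr}_{\rm spin}U_k$ and $B_k=\frac12\mathrm{Tr}_{\rm spin}(\sigma_z^kU_k)$. The diagonal spin blocks of $U_k$ are contractions, so

$$A_1A_1^\dagger+B_1B_1^\dagger\le1,\qquad A_2^\dagger A_2+B_2^\dagger B_2\le1 .$$

Writing $A_1A_2-iB_1B_2$ as a row of operators times a column, we obtain

$$|\langle\Phi|U_{\rm loc}\Psi\rangle|\le\|A_1A_2-iB_1B_2\|/\sqrt2\le1/\sqrt2 .$$

Second, the coupling needs time to act. Under $U_{\rm loc}$, the Heisenberg equation is

$$\ddot X_k=-2\nu^2X_k-2\omega_r\,\partial H_C/\partial X_k,\qquad\|\partial H_C/\partial X_k\|\le\Omega .$$

Hence $X_k(t)$ differs from the undriven solution $X_k^0(t)$ by an operator on ion $k$ of norm at most $\omega_r\Omega t^2$.

In the thermal state, $X_1^0$ and $X_2^0$ are commuting centred Gaussian variables. Their variance is at most $x^2/2$, where $x^2=3\sum_j\eta_{1j}^2(2\bar n_j+1)$. It follows that $\|X_k^0\Psi\|\le x$ and $\|X_1^0X_2^0\Psi\|\le x^2$, and so

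$$\|X_1X_2U_{\rm loc}(t)\Psi\|\le(x+\omega_r\Omega t^2)^2 .$$

The vector $U^\dagger(t)U_{\rm loc}(t)\Psi$ moves at a speed equal to $\gamma$ times the left side. At time $T/2$, the two evolutions of $\Psi$ thus differ by an angle of at most

$$\Theta=\gamma\int_0^{T/2}(x+\omega_r\Omega t^2)^2dt .$$

The motional state of $\Phi$ is the same thermal state, so the same estimate holds backwards from $\Phi$ over the second half. The triangle inequality gives $\pi/4\le2\Theta+\arcsin\sqrt\varepsilon$. By Minkowski's inequality, every gate with $\varepsilon<1/2$ obeys

$$\sqrt{\frac\pi4-\arcsin\sqrt\varepsilon}\ \le\ x\sqrt{\gamma T}+\frac{(T/T_*)^{5/2}}{\sqrt{160}}. \tag{16}$$

If $T/T_*$ stays bounded as $\Omega\to\infty$, the first term on the right tends to zero.

*Upper bound.* Use $K=4M$ contiguous plain pulses, so that $T=K\pi/2\Omega$. Take $z_a=+1$ on the first and last quarters and $z_a=-1$ in between, a pattern known from instantaneous kicks [9]. Then $\int f=\int tf=0$, and hence $\hat f(\nu_j)=O(KT^2)$.

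Let $f_2''=f$ with $f_2(0)=f_2'(0)=0$. Both $f_2$ and $f_2'$ also vanish at $T$. Insert $g(y)=y^3/3+O(y^5)$ into Eq. (15) and integrate by parts:

$$\theta=2\omega_r\nu^2\int f_2^2\,dt+O(K^2T^5).$$

Replacing $f$ by the step function $\pm1/\tau$ changes $f_2'$ by at most 1. For the step function, $\int f_2^2=23T^5/(15360\,\tau^2)$. Therefore

$$\theta=\frac{23}{1920\pi^2}\left(\frac T{T_*}\right)^5\left[1+O(K^{-1}+T^2)\right].$$

Choose $M$ so that $T$ is as close as possible to $(480\pi^3/23)^{1/5}T_*$. Then $K\sim\Omega^{3/5}$, the angle is $\theta=\pi/4+O(\Omega^{-3/5})$, and the residual displacements are $O(\Omega^{-1/5})$.

Since $\mu=O(K)$, Theorem 1 bounds the remaining distance by $O(K^{3/2}/\Omega+K^3/\Omega^2)=O(\Omega^{-1/10})$. The random signs are what make this estimate tend to zero. We have proved our second result.

**Theorem 2.** *Fix $\eta$, $\nu$, the temperature and $0<\varepsilon<1/2$. As $\Omega\to\infty$,*

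$$\left[40\pi-160\arcsin\sqrt\varepsilon\,\right]^{1/5}\le\liminf\frac{T_{\min}}{T_*}\le\limsup\frac{T_{\min}}{T_*}\le\left(\frac{480\pi^3}{23}\right)^{1/5}.$$

*The upper bound is attained with error $O(\Omega^{-1/5})$, uniformly in the optical phases.*

As $\varepsilon\to0$, the two constants become 2.63 and 3.65. Their ratio is $(12\pi^2/23)^{1/5}<1.39$.

## IV. Two-qubit Example

We take the system of Ref. [5], with $\nu=2\pi\times1$ MHz and $\eta=0.136$, and read the amplitudes quoted there as $\Omega_l/2\pi$. We use compensated pulses and units with $\nu=1$.

*Closing the modes.* Our gates consist of two blocks, $f(t)=h(t)-h(t-L)$. The block $h$ has $\hat h=0$ at one mode frequency, and $L$ is the period of the other mode. The first two conditions in Eq. (7) then hold exactly.

*Setting the angle.* The cross terms between the blocks are proportional to $|\hat h(\nu_j)|^2\sin\nu_jL=0$. Thus

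$$\theta=4\eta^2\Sigma,\qquad\Sigma=\iint_{t>t'}h(t)h(t')g(t-t').$$

We check below that $\Sigma>10.62$. Then $\theta=\pi/4$ at some $\eta\le0.136$, which is set by the beam angle. Our error bounds increase with $\eta$, so we evaluate them at $0.136$.

Two distinct pulses separated by a time $t$ contribute $z_az_b[q_1^2\sin t-q_2^2\sin(\sqrt3t)/\sqrt3]$ to $\Sigma$. Here $q_j$ is the Fourier transform of the centred profile $q$:

$$q_j=\frac{\cos(7\pi y/6)+\sqrt3\,y\sin(5\pi y/6)}{1-y^2},\qquad y=\nu_j/R .$$

Consider also a run of $n$ equal-sign pulses of total length below $0.6$. Its accumulated impulse $Q(t)$ lies in $[0,n]$. Two integrations by parts show that its internal contribution is $\iint_{t>t'}Q(t')[n-Q(t)]g''(t-t')$. This is nonnegative, since $g''\ge0$ on $[0,0.6]$, so we may omit it in a lower bound on $\Sigma$.

*Bounding the Doppler shift.* Each spin configuration drives only one mode. During pulse $a$, in the frame of Eq. (4), that mode has $\langle a_j\rangle=\pm2i\eta_{1j}\beta_j$, where

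$$\beta_j(t)=\int_0^tf(t')e^{-i\nu_j(t-t')}dt'+\tfrac12z_ac(t-t_a).$$

Therefore

$$|\langle D_k\rangle|=|\langle\ddot D_k\rangle|/\nu_j^2=2\omega_r|\mathrm{Re}\,\beta_j|,\qquad|\langle\dot D_k\rangle|=2\omega_r\nu_j|\mathrm{Im}\,\beta_j| .$$

An integration by parts shows that the current pulse contributes at most $(1+\bar\nu\tau)/2$ to $|\beta_j|$. Suppose the completed pulses contribute at most $B$ to both $|\mathrm{Re}\,\beta_j|$ and $(\nu_j/\bar\nu)|\mathrm{Im}\,\beta_j|$. Then we may take

$$\mu=2\omega_r\left(B+\tfrac12+\tfrac32\bar\nu\tau\right). \tag{17}$$

Our sequences satisfy $f(T-t)=-f(t)$, so $\beta_j(T-t)=\beta_j(t)^*$ and only the first block needs checking. The other constants obey $2\omega_r\le0.074$, $|C|\le0.037$ and $v^2=(1+\sqrt3)\eta^2(2\bar n+1)$.

### A. 1 μs-gate

The block has three runs of five contiguous pulses. They start at times $0,\pi/3,2\pi/3$ and have $z_a=+,-,+$. This closes mode 1, because $1-e^{i\pi/3}+e^{2i\pi/3}=0$. We take $L=2\pi/\sqrt3$.

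The choice $5\tau=2\pi(2/3-1/\sqrt3)$ makes $T$ exactly one trap period. It gives $R=65.31$, that is, $\Omega/2\pi=32.7$ MHz.

Let $G_j=q_j\sin(5\nu_j\tau/2)/\sin(\nu_j\tau/2)$, so that $G_1^2=24.363$ and $G_2^2=23.127$. The pairs of distinct runs give

$$\Sigma\ge-\frac{\sqrt3}2G_1^2+\frac{2\sin(\pi/\sqrt3)-\sin(2\pi/\sqrt3)}{\sqrt3}\,G_2^2>11.05 .$$

Halving $\tau$ gives a 0.96 μs gate, for which the same formula yields $\Sigma>12.5$.

For both gates we may take $B=10$. For mode 1, the 15 terms of the block sum to zero, so every partial sum has modulus at most 7. For mode 2, the sums of the first 10 and of all 15 terms have modulus at most 7.9 and 7.5. Every longer partial sum than the tenth is within two terms of one of these. Equation (17) gives $\mu\le0.80$.

### B. 1.58 μs-gate

To lower the amplitude, take a block of seven contiguous pulses with $z_a=+1$ and $\tau=2\pi/(7\sqrt3)$. These trace a regular heptagon in mode 2. We take $L=2\pi$. The gate lasts $(1+1/\sqrt3)$ μs, and $R=49\sqrt3/6$, that is, $\Omega/2\pi=7.07$ MHz.

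Here $q_1^2=0.98827$ and $q_2^2=0.96537$. Summing over distinct pulses gives

$$\Sigma\ge q_1^2\,\frac{7\sin\tau-\sin7\tau}{4\sin^2(\tau/2)}-q_2^2\,\frac{7\cot(\pi/7)}{2\sqrt3}>10.75 .$$

For mode 2, the partial sums have modulus at most $1/\sin(\pi/7)<2.305$. For mode 1, they have modulus at most $1/\sin(\tau/2)<2.26\sqrt3$. The real parts for mode 1 have the form $q_1(\sin y-\sin y')/[2\sin(\tau/2)]$, with $y\in[0,7\tau]$ and $y'\in[0,\tau]$. There $|\sin y-\sin y'|\le1$, so they are below 1.96 in modulus. Hence $B=2.305$ and $\mu\le0.31$.

### C. Comparison

The table evaluates Eqs. (13) and (14), with moments and bounds rounded upward.

| $T$ (μs) | $\Omega/2\pi$ (MHz) | $\bar n$ | $K$ | $m_1,m_2,m_3,m_4$ | $\delta_1$ | $\delta_2$ | Bound on $1-F$ |
|---|---|---|---|---|---|---|---|
| 1 | 32.7 | 0.1 | 30 | 0.838, 0.809, 0.863, 0.996 | $3.6\times10^{-4}$ | $8.1\times10^{-6}$ | $7.4\times10^{-6}$ |
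| 1 | 32.7 | 10 | 30 | 1.31, 2.81, 7.57, 23.7 | $1.2\times10^{-3}$ | $7.1\times10^{-5}$ | $1.1\times10^{-4}$ |
| 0.96 | 65.3 | 0.1 | 30 | 0.838, 0.809, 0.863, 0.996 | $8.5\times10^{-5}$ | $8.3\times10^{-7}$ | $3.8\times10^{-7}$ |
| 1.58 | 7.07 | 0.1 | 14 | 0.396, 0.236, 0.170, 0.139 | $3.9\times10^{-3}$ | $4.2\times10^{-4}$ | $5.7\times10^{-4}$ |

The robust 1 μs gate of Ref. [5] also uses a few tens of MHz. Its infidelity is $2.1\times10^{-3}$, averaged over phases, at $\bar n=0$. Our bound is about 280 times smaller and holds for every phase at $\bar n=0.1$. It is still 19 times smaller at $\bar n=10$. Without randomization, any fixed sign pattern gives $1-F\le2\times10^{-4}$ at $\bar n=0.1$.

The 3 μs gate of Ref. [5] uses three components of up to 7 MHz and has infidelity $9\times10^{-4}$. The last row uses two components of 7.07 MHz and reaches a smaller error in 53% of the time.

## V. Conclusion and Outlook

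A train of finite travelling-wave pulses acts as an exactly linear spin-dependent force, up to spin-flip errors that can be bounded explicitly. This gives closed-form gates at and below one trap period, with guaranteed accuracy for every optical phase and for ions far from the ground state. It also fixes the asymptotic two-ion speed limit to within a factor 1.39. The trap period is thus no barrier at finite laser amplitude, while no use of the optical nonlinearity can improve the exponent $2/5$.

Our guarantees concern the model of Ref. [5], which omits photon scattering, micromotion and trap anharmonicity. Unlike the smooth pulses found there, ours switch abruptly, with shortest segments of 2.6 ns in the 1 μs gate and 12 ns in the 1.58 μs gate. Unlike those of Ref. [6], they are not designed to tolerate intensity noise. Equations (4) and (5) hold for any real envelope with $\alpha(\tau)=\pm\pi$, so smooth shapes can be analysed in the same way. Adding intensity robustness and finding the exact constant in Theorem 2 remain open.
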